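\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Collapse of the attractor dimension for long time-dependent and state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Since Farmer's computations of 1982, the attractor of a delay differential equation has been expected to have a dimension proportional to the length $T$ of the delay. We prove that this law fails for an open and dense set of periodically modulated delays, whatever bounded Lipschitz state-dependent term is added to the delay. For equations of Mackey--Glass and Ikeda type with a periodic delay and an increasing delayed time, we establish a dichotomy suggested by simulations: for almost every mean delay, the dimension either stays bounded as $T\to\infty$ or is of exact order $T$. The upper bounds come from a general theorem on systems with state-dependent delay. When the delayed time has gradient-like hyperbolic dynamics, the dimension is $O(1)$, $O(\log T)$ or $O(\sqrt T)$, according to whether the undelayed part of the equation is contracting, neutral or expanding, and each of these rates is optimal. We apply the theorem to autonomous systems in which the whole delay depends on the state. We also prove the existence of laminar chaos under the criterion proposed by M\"uller, Otto and Radons.
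\end{abstract}

\begin{center}
{\bf \small Keywords:}
{\small State-dependent delay equations, global attractor, fractal dimension, \\ large delay, circle maps, escape functions, laminar chaos}
\end{center}

\section{Introduction}

In a delay differential equation, the rate of change at time $t$ depends on the state at an earlier time $\eta(t)$. We call $\eta$ the \emph{delay map}. It is a translation if the delay is constant, but in applications the delay usually varies, either with the environment or with the state of the system. The latter case gives state-dependent delay differential equations (SDDEs), which model signals exchanged by moving bodies, maturation of cells and regenerative cutting, among other processes (see the survey \cite{HKWW}). Individual periodic solutions of SDDEs can now be validated far from perturbative regimes \cite{BBCCL}. Here we study the set of all bounded solutions, and ask how a variable delay affects its dimension.

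For constant delays, the global attractor has finite dimension by a theorem of Mallet-Paret \cite{MP76}. Farmer \cite{Farmer} observed for the Mackey--Glass equation that the dimension of the chaotic attractor grows linearly with the delay $T$, while its entropy stays roughly constant. We refer to this linear growth as \emph{Farmer's law}. It is the reason why long delay lines are used as sources of high-dimensional dynamics. Effective upper bounds of order $T$ were obtained only recently, by Anikushin \cite{Anikushin}.

For variable delays, the dynamics of the delay map comes into play. Mallet-Paret and Nussbaum showed that it governs the analyticity of solutions \cite{MPN14}. Otto, M\"uller and Radons \cite{OMR} divided periodic delays into \emph{conservative} ones, whose delay map is conjugate to a rotation, and \emph{dissipative} ones, whose delay map is mode-locked. For dissipative delays they discovered \emph{laminar chaos}, a succession of nearly flat plateaus with chaotic heights \cite{MOR}, which was later seen in experiments \cite{Hart}. Simulations show that the Kaplan--Yorke dimension then drops by orders of magnitude \cite{MOR,MBOR,MBR}. On the basis of the formal limit $T=\infty$, it is predicted in \cite[Section~IV]{MBR} that the number of unstable directions stays finite. To our knowledge, none of these predictions has been proved for finite $T$, and no general dimension estimate below the order $T$ was available.

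In the present work we prove such estimates, and we determine the optimal rates. We write $\eps=1/T$, measure time in units of $T$, and proceed through three examples. The first is the scalar equation
\begin{equation}\label{eq:proto}
\eps x'(t)=-x(t)+f\bigl(x(t-\tau(t)-\eps\rho(x(t)))\bigr),
\end{equation}
where $\tau>0$ is $1$-periodic. In the original time $s=Tt$, the delay is $T\tau(s/T)+\rho(x(s))$. The choices $f(x)=\beta x/(1+x^{10})$ and $f(x)=\beta\sin x$ give the Mackey--Glass and Ikeda equations. Theorem~\ref{th:dichotomy} shows that, for an open and dense set of $\tau$, Farmer's law fails for all $f$ and $\rho$. If $\rho=0$, $\tau'<1$ and $f$ has an unstable fixed point, it gives the following dichotomy for almost every mean value of $\tau$: \emph{the dimension of the global attractor is either bounded independently of $T$, or of exact order $T$}.

The second example is the autonomous system
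\begin{equation}\label{eq:auto}
\eps x'(t)=f\bigl(x(t),x(t-r(y(t))),y(t)\bigr),\qquad y'(t)=g_0(y(t))+\delta g_1(x(t),y(t)).
\end{equation}
One may think of a fast signal $x$ travelling along a path whose length is set by an oscillator $y$, on which the signal acts in return. Now the whole delay depends on the state, and each solution has its own delay map, which is in general not periodic. Theorem~\ref{th:auto} bounds the dimension by $C\sqrt T$ for arbitrary $f$.

The third example is the sinusoidal delay
\begin{equation}\label{eq:sine}
\tau(t)=1+A\sin(2\pi t),\qquad 0<2\pi A<1,
\end{equation}
for which we prove that the rates $\log T$ and $\sqrt T$ are attained (Theorem~\ref{th:sharp}) and that laminar chaos occurs (Theorem~\ref{th:laminar}).

All the upper bounds follow from one result on general SDDEs, Theorem~\ref{th:main}. Together with the lower bounds, it identifies the largest possible order of the dimension as follows.
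\begin{center}
\begin{tabular}{l|ccc}
undelayed part of the equation & contracting & neutral & expanding\\ \hline
constant or conservative delay & $T$ & $T$ & $T$\\
Morse--Smale delay map & $1$ & $\log T$ & $\sqrt T$
\end{tabular}
\end{center}

\begin{remark}
Our upper bounds concern the global attractor, so they apply to every chaotic attractor inside it. The lower bound of order $T$ comes from an unstable manifold and says nothing about the attractor seen in a simulation. Threshold delays, as in the third model of \cite{BBCCL}, become constant after a change of time, and the mechanism described here does not act on them.
\end{remark}

The upper bounds are obtained by counting solutions through their values at a sequence of sampling times, in the spirit of the determining nodes of Foias and Temam \cite{FT} and the covering argument of Ladyzhenskaya \cite{Lad}. A constant delay calls for about $T$ samples per delay interval. We instead weight the difference of two solutions by the exponential of an \emph{escape function}, which decreases along the orbits of the delay map. This idea is borrowed from the theory of resonances \cite{Sjostrand,DR}. In the weighted norm, the delayed term is small except very close to the recurrent set of the delay map, and few samples are needed. The argument does not differentiate the semiflow, so it is not affected by the low regularity of SDDEs. For the lower bounds we use the positivity of exterior powers of scalar delay equations, found by Mallet-Paret and Nussbaum \cite{MPN13}. We rederive it as a formula for non-colliding random walks, in the manner of Karlin and McGregor \cite{KM}.

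Section~\ref{sec:periodic} develops the general theory and applies it to \eqref{eq:proto}. Section~\ref{sec:auto} treats the autonomous system \eqref{eq:auto}, and Section~\ref{sec:sine} the delay \eqref{eq:sine}. Section~\ref{sec:conclusion} lists some open questions.

\section{A periodically modulated non-autonomous problem}\label{sec:periodic}

The goal of this section is Theorem~\ref{th:dichotomy} on equation \eqref{eq:proto}. Since the upper bounds are needed again later, we derive them for general systems in Sections~\ref{sec:setting}--\ref{sec:bounds}. The lower bound is the subject of Section~\ref{sec:floquet}. Throughout, $c$ and $C$ denote positive constants independent of $\eps$, and $\dim_H$, $\dim_B$ denote the Hausdorff and upper box dimensions.

\subsection{The general setting}\label{sec:setting}

Let $\cS$ be a family of solutions $x:\R\to\R^m$ of
\begin{equation}\label{eq:general}
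\eps x'(t)=F\bigl(t,x(t),x(\eta_x(t))\bigr),\qquad \eta_x(t):=t-r(t,x(t)).
\end{equation}
The maps $F$ and $r$, and the norm $|\cdot|$ on $\R^m$, may depend on $\eps$. We make two assumptions, with constants $h,L\ge1$ and $\kappa\in[-L,L]$.
\begin{itemize}
\item[(H1)] The family $\cS$ is uniformly bounded and uniformly Lipschitz. Along $\cS$, we have $0\le r\le h$, and $r$ is Lipschitz in $x$ uniformly in $t$. These bounds, except for $h$, may depend on $\eps$.
\item[(H2)] For all $x,\tilde x\in\cS$, the function $u=|\tilde x-x|$ satisfies
\[
\eps u'(t)\le\kappa u(t)+L\,u(\eta_x(t))\quad\text{for almost every }t .
\]
\end{itemize}
The cases $\kappa<0$, $\kappa=0$ and $\kappa>0$ are the three columns of the table in the introduction. We want to bound the dimension of
\[
\cA:=\{x|_{[-h,0]}:x\in\cS\}\subset C^0([-h,0],\R^m).
\]
If the equation is dissipative and $\cS$ consists of all its bounded solutions on $\R$, then $\cA$ is the global attractor.

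\subsection{A covering lemma}

Fix $x\in\cS$ and $s\in\R$. A \emph{sampling scheme} with rate $\lambda>0$ and cost $E$ consists of a weight
\[
w(t)=e^{\Psi(t)-\lambda(t-s)},
\]
nodes $s=t_0<t_1<\cdots$, and tolerances $\nu_j\in(0,1)$, with the two properties below. If there is a last node $t_j$, we put $t_{j+1}=\infty$.
\begin{itemize}
\item[(S1)] $|\Psi|\le C_0$, $\Lip\Psi\le C_0$, and $\sum_{t_j\le s+n}\log(5/\nu_j)\le En+C_0$ for all $n\in\N$.
\item[(S2)] Let $t_j<t\le t_{j+1}$, and let $u\ge0$ be Lipschitz on $[t_j,t]$. If $u(t_j)\le\nu_jw(t_j)$ and $\eps u'\le\kappa u+2L\,w\circ\eta_x$ almost everywhere, then $u(t)<w(t)$.
\end{itemize}
The constant $C_0$ may depend on $\eps$, because it disappears from the following estimate.

\begin{lemma}\label{lem:cover}
Assume (H1) and (H2). Suppose that a sampling scheme exists for all $x\in\cS$ and $s\in\R$, with the same $\lambda$, $E$ and $C_0$. Then $\dim_B\cA\le mE/\lambda$.
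\end{lemma}

\begin{proof}
Fix an integer $n$ so large that $\theta:=e^{2C_0-\lambda(n-h)}<1$. Let $\mathcal B\subset\cS$ have diameter at most $\delta$ on $[s-h,s]$. Pick $x\in\mathcal B$ and take its scheme starting at $s$. By (H2) and Gronwall's inequality, $\mathcal B$ has diameter at most $\delta e^{2Ln/\eps}$ on $[s,s+n]$. Since $r$ and $\log w$ are Lipschitz, there is $\delta_n>0$, independent of $\mathcal B$ and $s$, such that $\delta\le\delta_n$ implies
\begin{equation}\label{eq:factor2}
w\circ\eta_y\le 2\,w\circ\eta_x\quad\text{on }[s,s+n],\ \text{for all }y\in\mathcal B .
\end{equation}
Put $\delta'=e^{C_0}\delta$. We split $\mathcal B$ successively at the nodes $t_j\le s+n$. Suppose that any two members of a current class differ by at most $\delta'w(t)$ at each $t\in[s-h,t_j]$. This holds for $j=0$. In any $m$-dimensional normed space, a set of diameter $D$ is a union of at most $(5/\nu)^m$ sets of diameter at most $\nu D$. So each class splits into at most $(5/\nu_j)^m$ subclasses of diameter at most $\delta'\nu_jw(t_j)$ at time $t_j$.

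Let $y,\tilde y$ lie in one subclass, and let $u=|\tilde y-y|/\delta'$. As long as $u\le w$, (H2) and \eqref{eq:factor2} give $\eps u'\le\kappa u+2L\,w\circ\eta_x$. By (S2), $u$ cannot reach $w$ in $(t_j,\min\{t_{j+1},s+n\}]$. This completes the inductive step.

We end up with at most $e^{m(En+C_0)}$ classes of diameter at most $\theta\delta$ on $[s+n-h,s+n]$. By (H1), there is $N_0$ such that, for every $s$, the family $\cS$ is a union of $N_0$ sets of diameter at most $\delta_n$ on $[s-h,s]$. Starting at $s=-Nn$ and repeating the splitting $N$ times, we cover $\cA$ by $N_0e^{Nm(En+C_0)}$ sets of diameter at most $\theta^N\delta_n$. Hence
\[
\dim_B\cA\le\frac{m(En+C_0)}{\lambda(n-h)-2C_0},
\]
and we let $n\to\infty$.
\end{proof}

\subsection{Escape functions}\label{sec:escape}

\begin{definition}
Let $K\ge1$ and $0\le d<1$. A continuous map $R:\R\to\R$ belongs to $\cD(K,d)$ if there is a continuous function $G:\R\to[-\infty,\infty]$, called an escape function, such that
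\begin{itemize}
\item[(E1)] $G\circ R\le G-1/K$;
\item[(E2)] $e^{-|G|}$ is $K$-Lipschitz;
\item[(E3)] $\Leb\{t\in[s,s+1]:|G(t)|\ge\zeta\}\le Ke^{-(1-d)\zeta}$ for all $s\in\R$ and $\zeta\ge0$.
\end{itemize}
\end{definition}

No periodicity is required here. If $\vartheta:\R\to\R$ is Lipschitz with $\frac12\le\vartheta'\le2$, then the function $G\circ\vartheta$ shows that
\begin{equation}\label{eq:conj}
R\in\cD(K,d)\ \Longrightarrow\ \vartheta^{-1}\circ R\circ\vartheta\in\cD(4K,d).
\end{equation}

Now let $R(t)=t-\tau(t)$, with $\tau$ of class $C^1$ and $1$-periodic. We also regard $R$ as a map of degree one of the circle $\R/\Z$. Let $P$ be the set of its hyperbolic attracting periodic points, and let $\Lambda$ be the complement of their basins, so that $R^{-1}(\Lambda)=\Lambda$. We use the following terms.
\begin{itemize}
\item $R$ is \emph{hyperbolic} if $P$ is finite and $|(R^{n_0})'|\ge4$ on $\Lambda$ for some $n_0$. As the degree is one, $P$ and $\Lambda$ are then nonempty and $\Lambda$ is nowhere dense.
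\item $R$ is \emph{Morse--Smale} if it is a hyperbolic diffeomorphism. Equivalently, $\tau'<1$, and $R$ has periodic points, all of them hyperbolic. Then $\Lambda$ is finite.
\item $R$ is \emph{conservative} if $\tau$ is constant, or if $R$ is $C^1$-conjugate to an irrational rotation.
\end{itemize}
If $R$ is hyperbolic and $C^2$, then $\Lambda$ is porous by bounded distortion (see \cite{dMvS}). Hence there is $d<1$ such that
\begin{equation}\label{eq:d}
\Leb\{t\in\R/\Z:\dist(t,\Lambda)\le\delta\}\le C\delta^{1-d}\quad\text{for all }\delta>0.
\end{equation}
In the Morse--Smale case, \eqref{eq:d} holds with $d=0$.

\begin{lemma}\label{lem:escape}
If $R$ is hyperbolic and satisfies \eqref{eq:d}, then $R\in\cD(K,d)$ for some $K$. The escape function can be chosen with $e^{-|G|}$ comparable to $\dist(\cdot,P\cup\Lambda)$.
\end{lemma}

\begin{proof}
Let $d_P$ and $d_\Lambda$ be the distances to $P$ and $\Lambda$, and let $\varphi=d_P/d_\Lambda\in[0,\infty]$. The open interval of radius $d_\Lambda(t)$ about $t$ avoids $\Lambda$, and so do its images. It follows that, for some small $b_0>0$,
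\[
d_\Lambda(R^{n_0}t)\ge2d_\Lambda(t)\quad\text{whenever }d_\Lambda(t)\le b_0 .
\]
The same argument and compactness give $d_\Lambda\circ R\ge c\,d_\Lambda$ everywhere. Since $d_P\circ R\le Cd_P$, we have $\varphi\circ R\le C\varphi$.

Up to the first index $i$ with $d_\Lambda(R^{in_0}t)\ge b_0$, we have $\varphi(R^{in_0}t)\le C2^{-i}\varphi(t)$. The set $\{d_\Lambda\ge b_0\}$ is a compact subset of the basins, so on it $\varphi\circ R^n\le C\theta^n\varphi$ for some $\theta<1$. Combining the two estimates, we find $N$ with $\varphi\circ R^N\le\varphi/2$. Define $G$ by
\[
e^G=\sum_{j=0}^{N-1}2^{j/N}\,\varphi\circ R^j .
\]
Then $e^{G\circ R}\le2^{-1/N}e^G$, which is (E1). Moreover $\varphi\le e^G\le C\varphi$. This gives the last assertion, and (E3) follows from \eqref{eq:d}. Finally, almost everywhere outside $\Lambda$,
\[
|(e^G)'|\le Cd_\Lambda^{-2}\le C(1+e^G)^2 .
\]
So $e^{-|G|}$ has a bounded derivative outside $\Lambda$. It is continuous and vanishes on $\Lambda$, and (E2) follows.
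\end{proof}

\subsection{Computation of the bounds}\label{sec:bounds}

\begin{theorem}\label{th:main}
Assume (H1) and (H2). There are $C,\eps_0>0$, depending only on $m,h,L,K,d$, such that the following statements hold for $\eps\le\eps_0$.
\begin{itemize}
\item[(a)] In all cases, $\dim_B\cA\le C/\eps$.
\item[(b)] If each $\eta_x$, $x\in\cS$, is uniformly within $\sqrt\eps$ of a map in $\cD(K,d)$, then
\[
\dim_B\cA\le\frac{C}{\eps\log(1/\eps)} .
\]
\item[(c)] If $\kappa\le-1/K$ and each $\eta_x$ is uniformly within $K\eps$ of a map in $\cD(K,d)$, then
\[
\dim_B\cA\le C\eps^{-d}.
\]
\item[(d)] If $\kappa\ge0$ and each $\eta_x$ belongs to $\cD(K,0)$, then
\[
\dim_B\cA\le C\bigl(\log(1/\eps)+\sqrt{\kappa/\eps}\,\bigr).
\]
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cover}, it suffices to build a sampling scheme for each $x\in\cS$ and $s\in\R$. In cases (b)--(d), let $R$ be the map in $\cD(K,d)$ provided by the hypothesis, and let $G$ be its escape function. For a level $H\ge2$ to be chosen, put
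\[
\hG=\max\{-H,\min\{G,H\}\},\qquad Z=\{|G|>H-1\}.
\]
Conditions (E1)--(E3) imply
\begin{equation}\label{eq:clamp}
\hG\circ R\le\hG-\tfrac1K\one_{\R\setminus Z},\qquad |\hG'|\le Ke^{|\hG|}\le Ke^H,\qquad \Leb(Z\cap[t,t+1])\le eKe^{-(1-d)H}.
\end{equation}
We write $W=(w\circ\eta_x)/w$, so that $W\le\exp(\lambda h+\Psi\circ\eta_x-\Psi)$. If $u$ is as in (S2), then $U=u/w$ satisfies
\begin{equation}\label{eq:U}
\eps U'\le\bigl(\kappa+\eps(\lambda+\Lip\Psi)\bigr)U+2LW .
\end{equation}

\medskip\noindent\textbf{Step 1: proof of (a) and (b).}
Suppose that $\eps(\lambda+\Lip\Psi)\le1$. Then $\eps U'\le2L(1+W)$ as long as $U\le1$. Take $\nu_j=\frac14$, and define the nodes by $\int_{t_j}^{t_{j+1}}(1+W)=\eps/(4L)$. Then $U\le\frac34$, so (S2) holds. If the integrals of $W$ over unit intervals are at most $C$, the cost is at most $C/\eps$.

For (a), take $\Psi=0$ and $\lambda=1$, so that $W\le e^h$. For (b), take
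\[
H=\tfrac14\log(1/\eps),\qquad\lambda=(1-d)H/h,\qquad\Psi=Kh\lambda\,\hG .
\]
For small $\eps$ we have $\Lip\Psi\le K^2h\lambda\eps^{-1/4}\le\eps^{-1/2}$, hence $\Psi\circ\eta_x\le\Psi\circ R+1$. By \eqref{eq:clamp}, $W\le e(1+e^{\lambda h}\one_Z)$. The integrals of this function over unit intervals are bounded, because $\lambda h=(1-d)H$. Therefore $\dim_B\cA\le C/(\eps\lambda)$.

\medskip\noindent\textbf{Step 2: proof of (c).}
Choose $C_1$ with $2Le^{h+1-C_1/K}\le1/(8K)$, and take
\[
\lambda=1,\qquad e^H=(4C_1K^2\eps)^{-1},\qquad\Psi=C_1\hG .
\]
Then $\Lip\Psi\le1/(4K\eps)$. Hence $\Psi\circ\eta_x\le\Psi\circ R+1$ and $W\le e^{h+1}(e^{-C_1/K}+\one_Z)$. For $\eps\le1/(4K)$, inequality \eqref{eq:U} becomes
\[
\eps U'\le-\frac1{2K}\Bigl(U-\frac14\Bigr)+2Le^{h+1}\one_Z .
\]
Take $\nu_j=\frac14$. Let $t_{j+1}$ be the first time at which $\Leb(Z\cap[t_j,t_{j+1}])=\eps/(4Le^{h+1})$. Then $U\le\frac34$ on $[t_j,t_{j+1}]$. By \eqref{eq:clamp}, $Z$ has measure at most $C\eps^{1-d}$ in each unit interval, so the cost is at most $C\eps^{-d}$.

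\medskip\noindent\textbf{Step 3: the scheme for (d).}
Now $R=\eta_x$. With constants $C_1,C_2$ to be chosen in this order, take
\[
\lambda=\log\frac1\eps+\sqrt{\frac\kappa\eps},\qquad H=C_2\lambda,\qquad\Psi=\Phi\circ\hG,\qquad\Phi(\zeta)=C_1\int_0^\zeta\Bigl(\lambda+\frac\kappa\eps e^{-|\sigma|}\Bigr)d\sigma .
\]
Note that $\lambda\ge1$ and $1/\eps\le e^\lambda$. Define the nodes by
\begin{equation}\label{eq:nodes}
\int_{t_j}^{t_{j+1}}e^{|\hG|}=\frac1{2K^2}.
\end{equation}
Let $I=[t_j,t_{j+1}]$ have length $\ell$, and let $\zeta=\min_I\hG$. By \eqref{eq:clamp}, the oscillation of $\hG$ on $I$ is at most $1/(2K)$. It follows that $\ell\le e^{-|\hG(t)|}\le1$ for all $t\in I$. We claim that
\begin{equation}\label{eq:cell}
Q:=\frac{2L\ell}{\eps}\,e^{\kappa\ell/\eps}\,\frac{\sup_Iw\circ\eta_x}{\inf_Iw}\le\frac13 .
\end{equation}
The last quotient is at most $\exp\bigl((h+1)\lambda+\sup_I\Psi\circ\eta_x-\Phi(\zeta)\bigr)$.

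Suppose first that $I\cap Z=\emptyset$. Then $\hG\circ\eta_x\le\zeta-1/(2K)$ on $I$, and
\[
\Phi(\zeta)-\Phi\Bigl(\zeta-\frac1{2K}\Bigr)\ge\frac{C_1}{2K}\Bigl(\lambda+\frac\kappa\eps e^{-|\zeta|-1/2}\Bigr)\ge\frac{C_1}{4K}\Bigl(\lambda+\frac{\kappa\ell}\eps\Bigr).
\]
So \eqref{eq:cell} holds if $C_1=4K(h+2+\log6L)$.

Suppose now that $I$ meets $Z$. Then $|\hG|\ge H-2$ on $I$ and $\ell\le e^{1-H}$. For $C_2$ large we have $Le^{2-H}/\eps\le1$. Then $\kappa\ell/\eps\le1$, and $\Phi'\le2C_1\lambda$ on $\hG(I)$. Since $\hG\circ\eta_x\le\hG$, we get $\sup_I\Psi\circ\eta_x-\Phi(\zeta)\le C_1\lambda$. Hence $Q\le2Le^2e^{(h+2+C_1-C_2)\lambda}$, and \eqref{eq:cell} holds for $C_2$ large.

We set $\nu_j=\frac13e^{-\kappa\ell/\eps}\inf_Iw/w(t_j)$. If $u$ is as in (S2), then
\[
u(t)\le e^{\kappa\ell/\eps}\Bigl(\nu_jw(t_j)+\frac{2L\ell}\eps\sup_Iw\circ\eta_x\Bigr)\le\frac23\inf_Iw ,
\]
which proves (S2).

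\medskip\noindent\textbf{Step 4: the cost of the scheme for (d).}
By \eqref{eq:clamp}, $|\Psi'|\le C_1K(\lambda e^{|\hG|}+\kappa/\eps)$. Using \eqref{eq:nodes} to absorb the constant term, we obtain
\[
\log\frac5{\nu_j}\le\log15+\frac{\kappa\ell}\eps+\lambda\ell+\int_I|\Psi'|\le C\int_I\Bigl(\lambda e^{|\hG|}+\frac\kappa\eps\Bigr).
\]
By (E3) with $d=0$, the integral of $e^{|\hG|}$ over a unit interval is at most $1+\int_0^He^\zeta Ke^{-\zeta}d\zeta=1+KH$. The cost is therefore at most $C(\lambda^2+\kappa/\eps)\le C\lambda^2$, and $\dim_B\cA\le C\lambda$.
\end{proof}

\subsection{Counting unstable Floquet multipliers}\label{sec:floquet}

We turn to lower bounds. Let $\tau>0$ be $1$-periodic with $\tau'<1$, and let $R(t)=t-\tau(t)$. Consider
\begin{equation}\label{eq:gamma}
\eps x'(t)=-\gamma x(t)+f(x(R(t))),\qquad\gamma>0,
\end{equation}
where $f$ is $C^1$, and $f$ and $f'$ are bounded. Let $\cA$ be its global attractor. Suppose that $x_*$ is an equilibrium, and that $b=f'(x_*)$ satisfies $|b|>\gamma$. Let $n_u$ be the number of Floquet multipliers of
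\begin{equation}\label{eq:linear}
\eps v'(t)=-\gamma v(t)+b\,v(R(t))
\end{equation}
outside the unit circle, counted with multiplicity. The period map of \eqref{eq:gamma} is $C^1$, and its derivative at $x_*$ has a compact power. So $x_*$ has a local strong unstable manifold of class $C^1$ and dimension $n_u$ \cite[Appendix~I]{KWW}. This manifold lies in $\cA$, whence
\begin{equation}\label{eq:nu}
\dim_H\cA\ge n_u .
\end{equation}
We call $\bt=(t_1,\dots,t_k)$ \emph{admissible} if $R(t_k)<t_1<\dots<t_k$.

\begin{lemma}\label{lem:det}
Let $k\ge2$ satisfy $(-1)^{k-1}b>0$. There is a continuous function $D>0$ on the admissible $k$-tuples with the following properties.
\begin{itemize}
\item[(i)] If $R(t_1)\ge0$, then
\[
D(\bt)=\int D\bigl(R(s_1),\dots,R(s_k)\bigr)\prod_{j=1}^k\frac{|b|}\eps e^{-\gamma(t_j-s_j)/\eps}\,ds_j ,
\]
where the integral is taken over the region
\begin{equation}\label{eq:interlace}
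R(s_k)<s_1<t_1<s_2<t_2<\dots<s_k<t_k .
\end{equation}
\item[(ii)] Let $\lambda_1=\log(|b|/\gamma)/\min\tau$. Then $\limsup_{t_k\to\infty}t_k^{-1}\log D(\bt)\le n_u\lambda_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V(t)=(1,t,\dots,t^{k-1})$ for $t\le0$, and continue each component as a solution of \eqref{eq:linear} for $t>0$. Put $D(\bt)=\det(V(t_1),\dots,V(t_k))$. If $t_k\le0$, this is a positive Vandermonde determinant. If $t_k>0$, let $t_-=\max\{t_{k-1},0\}$. We express $V(t_k)$ by variation of constants from $t_-$, and move the delayed column to the front. This gives
\begin{multline}\label{eq:onestep}
D(\bt)=e^{-\gamma(t_k-t_-)/\eps}D(t_1,\dots,t_{k-1},t_-)\\+\frac{|b|}\eps\int_{t_-}^{t_k}e^{-\gamma(t_k-s)/\eps}D(R(s),t_1,\dots,t_{k-1})\,ds .
\end{multline}
The first term vanishes if $t_{k-1}\ge0$, and is positive otherwise. The tuples under the integral are admissible, and they have a smaller value of $\sum_j\lceil\max\{t_j,0\}/\min\tau\rceil$. By induction on this integer, $D>0$. Applying \eqref{eq:onestep} $k$ times gives (i).

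Every solution of \eqref{eq:linear} is $O(e^{\lambda_1t})$, since its running maximum grows by a factor of at most $|b|/\gamma$ in time $\min\tau$. Each component of $V$ is the sum of a solution in the $n_u$-dimensional unstable space and a solution of subexponential growth. Expand $D$ accordingly by rows. The terms with more than $n_u$ unstable rows vanish, and (ii) follows.
\end{proof}

\begin{proposition}\label{prop:conservative}
Let $\gamma=1$ and $|b|>1$. If $R$ is conservative, then $n_u\ge c/\eps$ for small $\eps$.
\end{proposition}

\begin{proof}
There are $\omega>0$ and a $C^1$ function $\vartheta$, with positive periodic derivative, such that $\vartheta\circ R=\vartheta-\omega$. The averages $\frac1n\sum_{j<n}\vartheta'\circ R^j$ converge uniformly to a constant $\alpha>0$. This follows from unique ergodicity, or from $\vartheta(t)=t$ if $\tau$ is constant.

Let $\xi_0,\xi_1,\dots$ be independent exponential random variables of mean one. Consider the random walk $X_{n+1}=R(X_n-\eps\xi_n)$ with a given starting point $X_0$. Put $\omega_\eps=\omega+\eps\alpha$, and define $U_n$ by
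\[
\vartheta(X_n)=\vartheta(X_0)-n\omega_\eps+\eps U_n .
\]
Then $U_{n+1}-U_n=\alpha-\Delta_n$, where $\Delta_n=\eps^{-1}\bigl(\vartheta(X_n)-\vartheta(X_n-\eps\xi_n)\bigr)$.

\medskip\noindent\textbf{Step 1: one walk.}
Let $\beta=\frac12\log|b|$. We show that there are $M$ and $n$ such that, for all small $\eps$, all $X_0$ and all $N$,
\begin{equation}\label{eq:tube}
\mathbb P\bigl(|U_i|\le M\text{ for all }i\le N\bigr)\ge e^{-\beta(N+n)} .
\end{equation}
Let $\delta>0$. For fixed $j$, the difference $\Delta_j-\vartheta'(R^jX_0)\xi_j$ tends to zero in probability as $\eps\to0$, uniformly in $X_0$. We combine this with the convergence of the averages and with Kolmogorov's maximal inequality for $\sum_j\vartheta'(R^jX_0)(\xi_j-1)$. If $n$ is large, and then $\eps$ is small, we find that $U$ stays within $\delta n$ of its initial value during $n$ steps with probability at least $\frac12$, whatever the starting point.

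The map $\xi_i\mapsto\Delta_i$ is a bijection of $[0,\infty)$ with derivative between $\min\vartheta'$ and $\max\vartheta'$. So at each step, $U$ moves by an amount in $[\alpha/4,\alpha/2]$ in a prescribed direction with conditional probability at least $p_0$, where $p_0>0$ depends only on $R$.

Starting from $|U|\le\alpha$, we first take $n$ steps of the first kind. We then take at most $4\delta n/\alpha+1$ steps of the second kind to return to $|U|\le\alpha$. Throughout this cycle, $|U|\le M:=\alpha+\delta n$. Its probability is at least $\frac12p_0^{4\delta n/\alpha+1}$, which exceeds $e^{-\beta n}$ if $\delta$ is small and $n$ is large. Repeating the cycle $\lceil N/n\rceil$ times proves \eqref{eq:tube}.

\medskip\noindent\textbf{Step 2: many walks.}
Let $k$ be the largest integer with $(-1)^{k-1}b>0$ and
\begin{equation}\label{eq:spacing}
\omega_\eps/k>\eps(2M+\alpha).
\end{equation}
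Then $k\ge c/\eps$. Fix a large number $a_0$, put $a_j=a_0+j\omega_\eps/k$, and define $\bt^N$ by $\vartheta(t^N_j)=a_j+N\omega_\eps$ for $1\le j\le k$. Start $k$ independent walks at these points, and suppose that each of them satisfies $|U_i|\le M$ for $i\le N$.

At step $i<N$, let $t_j$ be the position of the $j$th walk, and let $s_j=t_j-\eps\xi$ be its position before $R$ is applied. Then
\[
|\vartheta(t_j)-a_j-(N-i)\omega_\eps|\le\eps M,\qquad|\vartheta(s_j)+\eps\alpha-a_j-(N-i)\omega_\eps|\le\eps M .
\]
Also, $\vartheta(R(s_k))$ is within $\eps M$ of $a_0+(N-i)\omega_\eps$. By \eqref{eq:spacing}, the interlacing condition \eqref{eq:interlace} holds at every step. Moreover $R(t_1)\ge0$, since $a_0$ is large. After $N$ steps, the walks lie in the set $\{\bt:|\vartheta(t_j)-a_j|\le\eps M\}$. This is a compact set of admissible tuples, independent of $N$, on which $D\ge D_0>0$. Lemma~\ref{lem:det}(i) and \eqref{eq:tube} give
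\[
D(\bt^N)\ge D_0|b|^{kN}e^{-\beta k(N+n)}=D_0e^{\beta k(N-n)} .
\]
Since $t_k^N=N\omega_\eps+O(1)$, Lemma~\ref{lem:det}(ii) yields $n_u\lambda_1\ge\beta k/\omega_\eps\ge c/\eps$.
\end{proof}

\subsection{The dichotomy}

\begin{theorem}\label{th:dichotomy}
Let $f\in C^1(\R)$ be bounded with bounded derivative, let $\tau\in C^2(\R)$ be positive and $1$-periodic, and let $\rho$ be bounded and Lipschitz. Let $R(t)=t-\tau(t)$, and let $\cA_\eps$ be the set $\cA$ formed from all bounded solutions of \eqref{eq:proto} on $\R$.
\begin{itemize}
\item[(i)] If $R$ is hyperbolic, then $\dim_B\cA_\eps\le C/(\eps\log(1/\eps))$ for small $\eps$. If moreover $2\|f\|_{C^0}\|f'\|_{C^0}\Lip\rho<1$, then
\[
\dim_B\cA_\eps\le C\eps^{-d},
\]
with $d<1$ as in \eqref{eq:d}. Under this condition, the dimension stays bounded as $\eps\to0$ if $R$ is Morse--Smale.
\item[(ii)] If $R$ is conservative, $\rho=0$, and $f$ has a fixed point with $|f'|>1$, then for small $\eps$
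\[
c/\eps\le\dim_H\cA_\eps\le\dim_B\cA_\eps\le C/\eps .
\]
\item[(iii)] The map $R$ is hyperbolic for an open and dense set of $\tau$ in each space $C^k$, $k\ge2$. If $\tau=a+\tau_0$, with $\tau_0\in C^\infty$ and $\tau_0'<1$, then for almost every $a>-\min\tau_0$ the map $R$ is either Morse--Smale or conservative. The second case occurs on a set of positive measure.
\end{itemize}
\end{theorem}

\begin{proof}
A bounded solution satisfies $|x|\le\|f\|_{C^0}$ and $|x'|\le2\|f\|_{C^0}/\eps$, so (H1) holds. For two such solutions,
\[
|\tilde x(\eta_{\tilde x})-x(\eta_x)|\le|\tilde x(\eta_x)-x(\eta_x)|+\frac{2\|f\|_{C^0}}\eps\,\eps\Lip\rho\,|\tilde x-x| .
\]
Hence (H2) holds with $\kappa=-1+2\|f\|_{C^0}\|f'\|_{C^0}\Lip\rho$ and with $L$ independent of $\eps$. Also $|\eta_x-R|\le\eps\|\rho\|_{C^0}$. Statement (i) now follows from Lemma~\ref{lem:escape} and Theorem~\ref{th:main}(b),(c), after enlarging $K$. Statement (ii) follows from Theorem~\ref{th:main}(a), Proposition~\ref{prop:conservative} and \eqref{eq:nu}.

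Statement (iii) collects known facts about circle maps. Hyperbolicity is an open property, and it is dense in $C^k$ by the theorem of Kozlovski, Shen and van Strien \cite{KSS}. Let $R_a(t)=t-a-\tau_0(t)$. By a theorem of Tsujii \cite{Tsujii}, for almost every $a$ the rotation number of $R_a$ is rational or of Roth type. In the Roth case, $R_a$ is smoothly conjugate to a rotation \cite{Herman79}. The parameters with a smooth conjugacy to an irrational rotation have positive measure \cite{Herman77}.

It remains to treat rational rotation numbers. Since $\partial_aR_a^q\le-1$, the equation $R_a^q(t)=t+p$ defines a smooth function $a=a_{p,q}(t)$. Its critical points are the non-hyperbolic periodic points. By Sard's theorem, almost every $a$ with a rational rotation number gives a Morse--Smale map.
\end{proof}

\begin{remark}
Let $\rho=0$ and let $R$ be Morse--Smale. Unstable manifolds of periodic solutions with integer period lie in $\cA_\eps$, so their dimensions are bounded uniformly in $\eps$ and in the solution. Furthermore, the Lipschitz constant of the period map is bounded uniformly in $\eps$. The topological entropy of a Lipschitz map is at most the box dimension times $\log^+$ of the Lipschitz constant \cite[Theorem~3.2.9]{KH}. The entropy per unit of the original time is thus $O(1/T)$, so Farmer's second observation fails as well.
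\end{remark}

\section{An autonomous SDDE with a delay set by an oscillator}\label{sec:auto}

We now consider \eqref{eq:auto}, with $x\in\R^m$ and $y\in\R^l$. The maps $f$, $g_0$, $g_1$ and $r>0$ are $C^1$. We assume that $y'=g_0(y)$ has an asymptotically stable periodic orbit $y_0$ of minimal period one, and that
\begin{equation}\label{eq:Rauto}
R(t):=t-r(y_0(t))\quad\text{is Morse--Smale.}
\end{equation}
This is an open and dense condition among the $r$ with $(r\circ y_0)'<1$. The new difficulty is that the oscillator feels the fast, possibly chaotic, variable $x$. The delay maps are then neither periodic nor within $O(\eps)$ of a periodic map, and each one needs its own escape function.

\subsection{Persistence of escape functions}

\begin{lemma}\label{lem:robust}
Let $R$ be Morse--Smale. There are $\sigma>0$ and $K$ such that every $C^1$ map $\eta:\R\to\R$ with $\|\eta-R\|_{C^1}\le\sigma$ belongs to $\cD(K,0)$.
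\end{lemma}

\begin{proof}
Let $\Gamma\subset\R$ be the lift of $P\cup\Lambda$, on which $R$ acts bijectively. Below, $o(1)$ refers to $\sigma\to0$. We look for $\xi\in\ell^\infty(\Gamma)$ with $\eta(p+\xi_p)=R(p)+\xi_{R(p)}$, that is,
\[
\xi_{R(p)}-R'(p)\xi_p=\eta(p+\xi_p)-R(p)-R'(p)\xi_p .
\]
The linear operator on the left is invertible. Indeed, by hyperbolicity, it is inverted by a Neumann series in one direction on the attracting points, and in the other direction on the repelling points. The right-hand side is $O(\sigma)$ at $\xi=0$, and has a small Lipschitz constant on a small ball. The contraction principle gives a solution with $\|\xi\|_\infty=O(\sigma)$.

Let $\chi$ be the piecewise affine map with $\chi(p)=p+\xi_p$ for $p\in\Gamma$, so that $\chi'=1+o(1)$. The map $\tilde\eta=\chi^{-1}\circ\eta\circ\chi$ coincides with $R$ on $\Gamma$, and $\Lip(\tilde\eta-R)=o(1)$. Hence
\[
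|\tilde\eta(t)-R(t)|\le o(1)\dist(t,\Gamma)\le o(1)\dist(R(t),\Gamma).
\]
The escape function of Lemma~\ref{lem:escape} satisfies $|G'|\le Ce^{|G|}\le C/\dist(\cdot,\Gamma)$. Therefore $G\circ\tilde\eta\le G\circ R+o(1)$, and $G$ is also an escape function for $\tilde\eta$, with twice the constant. We conclude with \eqref{eq:conj}.
\end{proof}

\subsection{The dimension bound}

\begin{theorem}\label{th:auto}
Assume \eqref{eq:Rauto}. Let $\mathcal K\subset\R^m\times\R^l$ be a compact set whose projection to $\R^l$ lies in the basin of $y_0$. Let $\cS$ be the family of solutions of \eqref{eq:auto} that stay in $\mathcal K$ for all $t\in\R$. There are $C,\delta_0,\eps_0>0$ such that, for all $|\delta|\le\delta_0$ and $\eps\le\eps_0$,
\[
\dim_B\cA\le C\eps^{-1/2}.
\]
If $f(x,\tilde x,y)=-x+f_0(\tilde x,y)$, then $\dim_B\cA\le C\bigl(\log(1/\eps)+\sqrt{|\delta|/\eps}\,\bigr)$.
\end{theorem}

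\begin{proof}
\textbf{Step 1: the delay maps.}
Here $o(1)$ refers to $\delta\to0$, uniformly in $\eps$, in $t$ and in $(x,y)\in\cS$. The flow of $g_0$ attracts the projection of $\mathcal K$ uniformly to the cycle. On time intervals of fixed length, $y$ is $O(\delta)$-close to an orbit of this flow. Hence $y(t)$ is within $o(1)$ of the cycle for all $t$.

The nearest-point projection onto the cycle then defines a $C^1$ phase $\vartheta:\R\to\R$ with
\[
y=y_0\circ\vartheta+o(1),\qquad y'=y_0'\circ\vartheta+o(1),\qquad\vartheta'=1+o(1).
\]
Let $\eta(t)=t-r(y(t))$. Then $\vartheta\circ\eta=R\circ\vartheta+o(1)$ and $\eta'=R'\circ\vartheta+o(1)$. Thus $\vartheta\circ\eta\circ\vartheta^{-1}$ is $C^1$-close to $R$. By Lemma~\ref{lem:robust} and \eqref{eq:conj}, there are $\delta_0$ and $K$ such that $\eta\in\cD(K,0)$ whenever $|\delta|\le\delta_0$.

\medskip\noindent\textbf{Step 2: differences of solutions.}
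Hypothesis (H1) is clear. For two solutions in $\cS$, put $u_1=|\tilde x-x|$. Since $|\tilde x'|\le C/\eps$, their delayed values differ by at most $u_1\circ\eta+C|\tilde y-y|/\eps$. Hence there are constants $\kappa_1$ and $C_1$ such that
\[
\eps u_1'\le\kappa_1u_1+u_2+C\,u_1\circ\eta,\qquad\text{where }u_2:=\frac{C_1}\eps|\tilde y-y| .
\]
In the special case we can take $\kappa_1=-1$. The equation for $y$ gives
\[
\eps u_2'\le C(\eps u_2+|\delta|u_1).
\]
We equip $\R^{m+l}$ with the norm $\max\{|x|,C_1|y|/\eps\}$, so that the difference has norm $u=\max\{u_1,u_2\}$. Almost everywhere, $u'$ is the derivative of a component that attains the maximum. So (H2) holds with $\kappa=L=C$ in general. In the special case, $-u_1+u_2\le0$ wherever $u=u_1$, and (H2) holds with $\kappa=C(\eps+|\delta|)$. Theorem~\ref{th:main}(d) gives both bounds.
\end{proof}

The threshold $\delta_0$ does not depend on $\eps$, and there is no smallness assumption on $f$. For comparison, let $r$ be constant and $f=-x+f_0(\tilde x)$, with $f_0$ as in Theorem~\ref{th:dichotomy}(ii). Then the attractor of the equation for $x$ alone already has dimension of order $1/\eps$.

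\section{A sinusoidal delay: optimal rates and laminar chaos}\label{sec:sine}

Let $\tau$ be given by \eqref{eq:sine}. Put $R(t)=t-\tau(t)$ and $R_0=R+1$, so that $R_0(t)=t-A\sin(2\pi t)$. The map $R$ is Morse--Smale. Its attracting point is $0$, with basin $(-\frac12,\frac12)$ and multiplier
\[
\mu:=1-2\pi A=\min R'\in(0,1).
\]
The points $p_i=R_0^i(-\frac14)$ increase to $0$, and $p_{i+1}-p_i\ge A\mu^i$. We use the intervals
\begin{equation}\label{eq:IJ}
J_j=[p_{2j-1},p_{2j}],\qquad I_j=[p_{2j},p_{2j+1}]=R_0(J_j),\qquad j\ge1 .
\end{equation}
They lie in $(-\frac14,0)$ in the order $J_1,I_1,J_2,I_2,\dots$

\subsection{Optimality of the rates}

\begin{theorem}\label{th:sharp}
Let $\tau$ be given by \eqref{eq:sine}, and let $\eps$ be small.
\begin{itemize}
\item[(i)] Let $f\in C^1(\R)$ be bounded with bounded derivative, with $f(0)=0$ and $f'(0)\ne0$. Then the global attractor of $\eps x'=-\eps x+f(x(t-\tau(t)))$ satisfies
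\[
c\log(1/\eps)\le\dim_H\cA\le\dim_B\cA\le C\log(1/\eps).
\]
\item[(ii)] There is a smooth $1$-periodic system $\eps x'=F_\eps(t,x(t),x(t-\tau(t)))$ in $\R^3$, whose Lipschitz constant in the last two arguments is independent of $\eps$, and a family $\cS$ of its solutions satisfying (H1) and (H2), such that
\[
c\,\eps^{-1/2}\le\dim_H\cA\le\dim_B\cA\le C\eps^{-1/2}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
The upper bounds follow from Theorem~\ref{th:main}(d), with $\kappa=0$ in (i) and $\kappa=L$ in (ii).

\medskip\noindent\textbf{Lower bound in (i).}
We apply Lemma~\ref{lem:det} with $\gamma=\eps$ and $b=f'(0)$. Let $k$ be the largest integer of the required parity with $\mu^{2k}\ge\eps^{1/4}$. Let $n\ge2$ be an integer, and let $t_j\in n+I_j$ for $1\le j\le k$. Then $\bt$ is admissible. If each $s_j$ lies in the interior of $n+J_j$, then \eqref{eq:interlace} holds and $R(s_j)\in n-1+I_j$. For small $\eps$,
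\[
\frac{|b|}\eps\int_{n+J_j}e^{-(t_j-s)}ds\ge\frac{|b|A\mu^{2k}}{e\,\eps}\ge\eps^{-1/2}.
\]
So the minimum of $D$ over $\prod_j(n+I_j)$ grows by a factor of at least $\eps^{-k/2}$ when $n$ increases by one. Therefore $n_u\lambda_1\ge\frac k2\log(1/\eps)$. Since $\lambda_1\le C\log(1/\eps)$, we get $n_u\ge ck\ge c\log(1/\eps)$, and \eqref{eq:nu} applies.

\medskip\noindent\textbf{Lower bound in (ii).}
The idea is to let a chaotic ordinary differential equation produce $1/\eps$ binary digits per period, and to store them in about $\eps^{-1/2}$ plateaus. Put
\[
n=\lfloor1/\eps\rfloor,\qquad k=\Bigl\lfloor\sqrt{n/(2\log_2(1/\mu))}\Bigr\rfloor,\qquad\beta=\mu^{2k}.
\]
Let $Q=2^p$ be the largest power of two with $8k\beta Q\le1$. Then $kp\le n$.

Fix a smooth $1$-periodic vector field $g(t,y)$ on $\R^2$, compactly supported in $y$, whose time-one map has a horseshoe $Y$ conjugate to the two-sided shift on two symbols. The time-one map of
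\begin{equation}\label{eq:driver}
y'=n\,g(nt,y)
\end{equation}
acts on $Y$ as the $n$th power of the shift. Reading the symbols at the positions $1,\dots,kp$ defines a locally constant map $\mathbf e:Y\to\{0,\dots,Q-1\}^k$. We extend it to a smooth compactly supported map $\R^2\to\R^k$. Since $kp\le n$, every two-sided sequence in $\{0,\dots,Q-1\}^k$ has the form $\mathbf e^i=\mathbf e(y(i))$ for a solution of \eqref{eq:driver} with $y(0)\in Y$.

Let $B$ be the $k\times k$ matrix with $(Bv)_1=v_1$ and $(Bv)_j=v_j-v_{j-1}$ for $j\ge2$. For $t\in[i-\frac14,i]$, put $S(t,y)=B\mathbf e(\hat y)$, where $\hat y$ is the value at time $i$ of the solution of \eqref{eq:driver} through $(t,y)$. Choose smooth nonnegative $1$-periodic functions $\chi,\phi_1,\dots,\phi_k$ as follows, with supports taken modulo one and integrals over one period.
\begin{itemize}
\item $\chi\le1$ is supported in $(0,\frac12)$ and has integral $\frac14$.
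\item $\phi_j\le2/(A\beta)$ is supported in $J_j$ and has integral $1$.
\end{itemize}
We couple \eqref{eq:driver} to
\begin{equation}\label{eq:memory}
\eps v'(t)=-\chi(t)v(t)+\eps\sum_{j=1}^k\phi_j(t)\bigl[\beta\,v(R(t))+\sigma S_j(t,y(t))\bigr].
\end{equation}
If $\sigma=\sigma(\eps)>0$ is small enough, the system for $x=(y,v)$ has the required form.

A solution $v$ of \eqref{eq:memory} takes a constant value $v_j^i$ on $i+I_j$. By \eqref{eq:IJ},
\[
v^i_j-v^i_{j-1}=\beta v_j^{i-1}+\sigma(B\mathbf e^i)_j\quad(1\le j\le k),\qquad\text{where }v_0^i:=qv_k^{i-1},\quad q=e^{-1/(4\eps)} .
\]
Conversely, each solution of this recursion defines a solution of \eqref{eq:memory}. In vector form,
\[
v^i=Mv^{i-1}+\sigma\mathbf e^i,\qquad M=B^{-1}(\beta I+qE_{1k}),
\]
where $E_{1k}$ is a matrix unit. In the maximum norm, $\|B\|\le2$ and $\|B^{-1}\|\le k$. Also $q\le\beta/2$ for small $\eps$. Hence
\[
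\tfrac14\beta|v|\le|Mv|\le2k\beta|v|\quad\text{for all }v\in\R^k .
\]
Let $\cS$ consist of the solutions with $y(0)\in Y$ and $v$ bounded. For these, $v^0=\sigma\sum_{i\ge0}M^i\mathbf e^{-i}$, and $v^0$ is a Lipschitz function on $\cA$. If two digit sequences $(\mathbf e^{-i})_{i\ge0}$ first differ at the index $i$, the corresponding points $v^0$ are at distance at least
\[
\sigma\Bigl(\frac\beta4\Bigr)^i\Bigl(1-\frac{2k\beta Q}{1-2k\beta}\Bigr)\ge\frac\sigma2\Bigl(\frac\beta4\Bigr)^i .
\]
The mass distribution principle, applied to independent uniform digits, gives $\dim_H\cA\ge k\log Q/\log(4/\beta)$. Since $Q>1/(16k\beta)$ and $\beta=\mu^{2k}$, this is at least $k/2$ for small $\eps$.
\end{proof}

\subsection{Existence of laminar chaos}

The attractors of bounded dimension given by Theorem~\ref{th:dichotomy} can still be chaotic. According to \cite{MOR}, laminar chaos should occur when the Lyapunov exponents of the maps $f$ and $R$ satisfy $\lambda[f]>0$ and $\lambda[f]+\lambda[R]<0$. Here $\lambda[R]=\log\mu$, and \eqref{eq:criterion} below is the uniform version of this criterion on an invariant set.

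\begin{theorem}\label{th:laminar}
Consider \eqref{eq:proto} with $\rho=0$, with the delay \eqref{eq:sine}, and with $f$ as in Theorem~\ref{th:dichotomy}. Let $J\subset(-\frac12,\frac12)$ be compact. In each of the following cases, there is $c>0$ such that the conclusion holds for all small $\eps$.
\begin{itemize}
\item[(i)] Suppose that $\mu\|f'\|_{C^0}<1$. Then every bounded solution on $\R$ satisfies
\[
|x(t)-f(x(n-1))|\le e^{-c/\eps}\quad\text{for all }n\in\Z,\ t\in n+J .
\]
\item[(ii)] Suppose that $Y\subset\R$ is compact, that $f(Y)\subset Y$, and that for some $N\in\N$
\begin{equation}\label{eq:criterion}
1<|(f^N)'|<\mu^{-N}\quad\text{on }Y .
\end{equation}
Then for every orbit $(y_n)_{n\in\Z}$ of $f$ in $Y$, there is a bounded solution with
\[
|x(t)-y_n|\le e^{-c/\eps}\quad\text{for all }n\in\Z,\ t\in n+J .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Choose $\beta_+\in(1,1/\mu)$ larger than $\|f'\|_{C^0}$ in case (i), and larger than $\max_Y|(f^N)'|^{1/N}$ in case (ii). Choose $s\in(0,\frac18)$ and $\mu_1$ such that $R'\le\mu_1$ on $[-2s,2s]$ and $\mu_1\beta_+<1$. With $\sigma=(1-\mu_1)s$, the map $R_0$ sends $[-s-\sigma,s]$ into $[-s,s]$. Put $\alpha=\eps^{-1}e^{-\sigma/\eps}$ and
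\[
V_n=\max_{|t-n|\le s}|x'(t)|,\qquad b_n=\max_{|t-n|\le s}|f'(x(t))| .
\]
The solutions considered below satisfy $|x|\le C$ and $|x'|\le C/\eps$. We apply variation of constants on $[t-\sigma,t]$ to the differentiated equation and to the equation itself. This gives
\begin{equation}\label{eq:flat}
V_{n+1}\le\mu_1b_nV_n+C\alpha,\qquad|x(n+1)-f(x(n))|\le C(V_n+\alpha).
\end{equation}

\medskip\noindent\textbf{Step 1: reduction to $J=[-s,s]$.}
Suppose that, for all $n$, we have $|y_{n+1}-f(y_n)|\le\delta$, and $|x-y_n|\le\delta$ on $n+J'$. Let $J''$ be a compact interval that $R_0$ maps into the interior of $J'$. Variation of constants gives $|x-y_n|\le C(\delta+e^{-c/\eps})$ on $n+J''$. Finitely many such steps lead from $[-s,s]$ to an interval containing $J$.

\medskip\noindent\textbf{Step 2: proof of (i).}
The sequence $V_n$ is bounded and $\mu_1b_n\le\mu_1\beta_+<1$, so \eqref{eq:flat} implies $V_n\le C\alpha$. We apply Step 1 with $y_n=x(n)$ and $\delta=C\alpha$.

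\medskip\noindent\textbf{Step 3: proof of (ii).}
The numbers $\varrho_n=\prod_{j=0}^{N-1}|(f^j)'(y_n)|^{1/N}$ lie between two positive constants that depend only on $Y$. They satisfy $|f'(y_n)|\varrho_{n+1}/\varrho_n=|(f^N)'(y_n)|^{1/N}$. So there are $\beta_->1$ and $\delta_1>0$, independent of the orbit, such that
\begin{equation}\label{eq:adapted}
\beta_-\le|f'(y)|\,\varrho_{n+1}/\varrho_n\le\beta_+\quad\text{whenever }|y-y_n|\le\delta_1 .
\end{equation}
Fix $n_0\in\Z$. Consider the solution that starts at time $n_0+\frac12$ from a constant history $z$, and put $e_n(z)=\varrho_n(x(n)-y_n)$. Then $V_{n_0}=0$. Suppose that $|e_j|\le\sqrt\alpha$ for $n_0\le j\le n$. By induction on $j$, \eqref{eq:flat} and \eqref{eq:adapted} show that $x$ is within $C\sqrt\alpha\le\delta_1$ of $y_j$ on $[j-s,j+s]$, and that
\[
\varrho_{j+1}V_{j+1}\le\mu_1\beta_+\varrho_jV_j+C\alpha .
\]
Hence $V_j\le C\alpha$ for $j\le n+1$, with $C$ independent of $n$ and $n_0$. Consequently
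\[
e_{n+1}=\frac{\varrho_{n+1}}{\varrho_n}f'(\tilde y)\,e_n+O(\alpha)\quad\text{for some }\tilde y\text{ with }|\tilde y-y_n|\le\delta_1 .
\]
By \eqref{eq:adapted}, $f'(\tilde y)$ has the sign of $f'(y_n)$. So the values $e_n=\pm\sqrt\alpha$ lead to values of $e_{n+1}$ of opposite signs and of modulus larger than $\sqrt\alpha$.

The intermediate value theorem now gives nested compact intervals of $z$, indexed by $n\ge n_0$. On the $n$th interval, $|e_j|\le\sqrt\alpha$ for $n_0\le j\le n$, and $e_n$ takes both values $\pm\sqrt\alpha$. A point of their intersection gives a solution with $|x-y_n|\le C\sqrt\alpha$ on $[n-s,n+s]$ for all $n\ge n_0$. We let $n_0\to-\infty$, extract a limit by the Arzel\`a--Ascoli theorem, and apply Step 1.
\end{proof}

For example, let $f(y)=4y(1-y)$ on $[0,1]$, extended to a bounded function. On $(0,1)$, this map is smoothly conjugate to the tent map. So \eqref{eq:criterion} holds on every compact invariant set $Y\subset(0,1)$ as soon as $2\mu<1$, which is exactly the threshold $\log2+\lambda[R]<0$ of \cite{MOR}. Such sets carry topological entropy arbitrarily close to $\log2$.

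\section{Conclusion and perspectives}\label{sec:conclusion}

We have shown that, for a long variable delay, the order of the attractor dimension depends on the recurrence of the delay map. Farmer's law holds for conservative delays and fails for an open and dense set of periodic delays (Theorem~\ref{th:dichotomy}). For Morse--Smale delay maps it is replaced by the rates $1$, $\log T$ and $\sqrt T$ (Theorems~\ref{th:main} and~\ref{th:sharp}). The collapse persists when the delay is generated by the state of an autonomous system (Theorem~\ref{th:auto}).

Several questions remain open. We do not know whether the rates $T^d$, $d>0$, and $T/\log T$ in Theorem~\ref{th:main} are attained. Simulations indicate a collapse for random and chaotic delays as well \cite{MBV}, and a proof would require non-uniform escape functions. Theorem~\ref{th:laminar} does not provide a physical measure for laminar chaos. Finally, our estimates do not cover delays of the form $Tr(x)$ with $x$ the fast variable, for which the constant $L$ in (H2) grows with $T$.

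Condition \eqref{eq:Rauto} is open in the $C^1$ topology and involves only finitely many periodic points. It can therefore be checked from a $C^1$ enclosure of $y_0$, of the kind produced in \cite{BBCCL}. One validated periodic orbit of the oscillator then yields a dimension bound for all sufficiently long delays.

\end{document}
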